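# Boundary links, Milnor invariants and the Ohtsuki filtration over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Levine proved that, over ℚ, the n-th term of the boundary link filtration of homology spheres lies in the 3n-th term of Ohtsuki's filtration. Garoufalidis, Goussarov and Polyak proved equality after inverting 2. We prove equality over ℤ and compute the common value. We then replace boundary links by links whose Milnor invariants vanish up to a given length, find the optimal Ohtsuki degree, and determine every level of the Milnor bifiltration of Habegger and Orr over ℤ.

## 1. Introduction

Let $\mathcal M$ be the free abelian group on oriented diffeomorphism classes of integral homology 3-spheres. It is a commutative ring under connected sum, with $1=S^3$. Let $I$ be its augmentation ideal. For a finite set $X$ of disjoint framed knots or claspers in a 3-manifold $M$, put
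$$[M;X]=\sum_{S\subseteq X}(-1)^{|S|}M_S ,$$
where $M_S$ is the result of surgery on $S$.

For $k\ge2$, call a link in a homology sphere *$k$-split* if its Milnor invariants of length at most $k$ vanish. Equivalently, its longitudes lie in the $k$-th lower central subgroup $\gamma_k$ of the link group. Thus 2-split means algebraically split, and boundary links are $k$-split for every $k$.

The following subgroups are spanned by the brackets $[M;X]$, where $M$ is a homology sphere and $X$ has at least $m$ components.

- $\mathcal F^{as}_m$: $X$ is a $\pm1$-framed algebraically split link [Oh].
- $\mathcal F^{b}_m$: $X$ is a $\pm1$-framed boundary link [Ga].
- $\mathcal F^{(k)}_m$: $X$ is a $\pm1$-framed $k$-split link (cf. [HO]). So $\mathcal F^{(2)}_m=\mathcal F^{as}_m$.
- $\mathcal F^{Y}_m$: $X$ is a Y-link [Go, Ha, GGP]. We set $\mathcal F^Y_m=\mathcal M$ for $m\le0$.

Each is a decreasing filtration by ideals. Split union shows that each is multiplicative: $\mathcal F_m\mathcal F_{m'}\subseteq\mathcal F_{m+m'}$.

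### Previous results

The main theorem of Garoufalidis and Levine [GL] is $\mathcal F^b_n\otimes\mathbb Q\subseteq\mathcal F^{as}_{3n}\otimes\mathbb Q$. Over ℚ it is also known that $\mathcal F^{as}_{3n-2}$ and $\mathcal F^{as}_{3n}$ agree (see [GO]). The best comparison I know of is due to Garoufalidis, Goussarov and Polyak [GGP, §1.8]:
$$\mathcal F^Y_{2n}\subseteq\mathcal F^b_n\cap\mathcal F^{as}_{3n},\tag{1}$$
and these three groups become equal after tensoring with $\mathbb Z[1/2]$. This gives neither inclusion between $\mathcal F^b_n$ and $\mathcal F^{as}_{3n}$ over ℤ.

Habegger and Orr [HO] introduced the Milnor bifiltration over ℚ and showed that its levels $k=2$ and $k=3$ agree after reindexing. They also showed that surgery on a $2m$-split Brunnian link with $m$ components gives a homology sphere whose LMO invariant is trivial below degree $m$.

### New results

Let $P$ be the Poincaré sphere, obtained by $+1$-surgery on the Borromean rings, and put $\delta=P-1$.

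**Theorem 1.** *For every $n\ge1$, over ℤ,*
$$\mathcal F^b_n=\mathcal F^{as}_{3n}=\mathcal F^{as}_{3n-1}=\mathcal F^{as}_{3n-2}=\sum_{j=0}^n\delta^j\,\mathcal F^Y_{2n-2j}.$$
*The quotient of this group by $\mathcal F^Y_{2n}$ has exponent exactly $2^n$.*

So an invariant with values in any abelian group has boundary type $n$ if and only if it has Ohtsuki type $3n$.

**Theorem 2.** *Let $k\ge2$, $m\ge1$ and $n=\lceil m\frac{k-1}{k+1}\rceil$. Then, over ℤ,*
$$\mathcal F^{(k)}_m\subseteq\mathcal F^{as}_{3n}.$$
*For every $k$ and $m$ the index $3n$ is the largest possible, even over ℚ.*

We have $n=m$ exactly when $k\ge2m$. Thus the conclusion of [GL] holds over ℤ for every $m$-component link whose Milnor invariants of length at most $2m$ vanish, for example every slice link. The threshold $2m$ is the one in the rational vanishing theorem of [HO].

Put $J_1=I$. For $d\ge2$, let $J_d$ be the ideal spanned by the differences $M-M'$ of $Y_{2d}$-equivalent homology spheres.

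**Theorem 3.** *Let $k\ge2$ and $\omega(d)=\lfloor d\frac{k+1}{k-1}\rfloor$. For every $m\ge1$, over ℤ,*
$$\mathcal F^{(k)}_m=\sum_{p\ge1}\ \sum_{\omega(d_1)+\dots+\omega(d_p)\ge m}J_{d_1}\cdots J_{d_p}.$$

**Corollary 4.** *We have $\mathcal F^{(3)}_{2n-1}=\mathcal F^{(3)}_{2n}=\mathcal F^{as}_{3n}$, and $\mathcal F^{(k)}_m=\mathcal F^{as}_{3m}$ for $k\ge2m$. If $4\le k<2m$, then $\mathcal F^{(k)}_m$ is not a term of Ohtsuki's filtration, even over ℚ.*

The key lemma of [GL] requires division by 2. We avoid this in §3 by showing that, in a suitable filtration, each Y-graph with a special leaf counts twice. Section 4 is a counting argument in the spirit of [GL] and [GGP]. Section 5 shows that it applies to all $k$-split links. Sections 6 and 7 prove the theorems.

## 2. Clasper tools

We use the claspers of [Ha, GGP]. The *degree* of a graph clasper is its number of nodes, which is always positive. A *tree* is a connected graph clasper whose nodes and edges form a tree. A *Y-graph* is a tree of degree one, and a *Y-link* is a disjoint union of Y-graphs. Breaking every inner edge into a Hopf pair of leaves turns a graph clasper of degree $r$ into a Y-link with $r$ components and the same surgery.

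Surgeries on trees of degree $r$ generate *$Y_r$-equivalence*, which becomes finer as $r$ grows. They preserve homology and linking numbers. Manifolds with boundary are considered up to diffeomorphism relative to the boundary. For a compact 3-manifold $N$, let $\mathcal F^Y_r(N)$ be spanned by the brackets of $r$-component Y-links in manifolds $Y_1$-equivalent to $N$.

A leaf is *special* if it is $\pm1$-framed and bounds a disc whose interior misses all the claspers and links under consideration. These discs are taken pairwise disjoint. A *trivial* leaf is defined in the same way, with framing 0.

For disjoint sets $X,Z$ of surgery data, the definition gives
$$[M;X,Z]=\sum_{S\subseteq Z}(-1)^{|S|}[M_S;X],\qquad [M_Z;X]=\sum_{S\subseteq Z}(-1)^{|S|}[M;X,S].\tag{2}$$
Brackets are local in the following sense. Suppose $X$ lies in $N\subset M$ and $Z$ lies outside $N$. Then a relation $[N;X]=\sum\pm[N_j;X_j]$ gives the relation $[M;X,Z]=\sum\pm[(M\smallsetminus N)\cup N_j;X_j,Z]$.

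We use the following known results.

**(C1)** [Ha; GGP, §2] Surgery on a tree with a trivial leaf does not change a neighbourhood of the tree and the disc. If a tree $T\subset N$ is broken into the Y-link $G$, then $[N;G]=\pm(N-N_T)$. Hence a manifold $Y_r$-equivalent to $N$ differs from $N$ by an element of $\mathcal F^Y_r(N)$.

**(C2)** (Matveev, Habegger; see [AL, Lemma 4.11].) Two integral homology handlebodies with the same boundary $\Sigma$ are $Y_1$-equivalent if the two inclusions of $\Sigma$ have the same kernel on $H_1$.

**(C3)** [GGP, §4] Suppose a leaf of a Y-graph $G\subset N$ is a band sum of framed knots $f',f''$, with the edge attached at the band. Cutting the band gives Y-graphs $G',G''$ with leaves $f',f''$ respectively, and
$$[N;G]\equiv[N;G']+[N;G'']\pmod{\mathcal F^Y_2(N)}.$$

**(C4)** (Meilhan [Me, Theorem 3.2].) Define
$$w(r,l)=\begin{cases}2r-1&\text{if } l=r\ge2,\\ \min(r+l,\,2r)&\text{otherwise.}\end{cases}$$
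Let $T$ be a tree of degree $r\ge2$ with $l$ special leaves, and let $N$ be a regular neighbourhood of $T$ and the discs. Then $N_T$ is $Y_{w(r,l)}$-equivalent to $N$. Note that $w$ is nondecreasing in $l$.

**(C5)** [Mat; Ha, §8.4; MM] All homology spheres are $Y_1$-equivalent. Two are $Y_2$-equivalent exactly when their Rochlin invariants agree, and the Rochlin invariant vanishes on $\mathcal F^Y_2$. Consequently
$$I=\mathcal F^Y_1=\mathbb Z\delta+\mathcal F^Y_2,\qquad 2\delta=(P^2-1)-\delta^2\in\mathcal F^Y_2 .$$

**(C6)** [CT] Suppose one leaf of a tree of degree $r$ is a small 0-framed meridian of a knot $K$. Surgery on the tree preserves the ambient manifold and band-sums $K$ with the boundary of a genus one grope of class $r+1$. Every such band sum arises from a tree in a neighbourhood of the grope and the band. For $r=1$ the grope is a genus one surface. In general, one can in this way multiply the homotopy class of $K$ by any iterated commutator of length $r+1$.

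**(C7)** (Goussarov, Habiro [Go, Ha]; see [Mas, §3.2].) Homology cylinders over a compact connected oriented surface form a group modulo $Y_r$-equivalence. In particular, so do homology spheres. If $K_r\subset\mathcal M$ is spanned by differences of $Y_r$-equivalent spheres, then
$$\mathcal F^Y_r=\sum_{r_1+\dots+r_p=r}K_{r_1}\cdots K_{r_p}\subseteq K_r+I^2 .$$

## 3. Special leaves count twice

Define
$$\mathcal W_d=\sum_{j\ge0}\delta^j\mathcal F^Y_{d-2j}.$$
This is a decreasing multiplicative filtration with $\mathcal F^Y_d\subseteq \mathcal W_d$. By (C5), $\mathcal W_2=I$. The last group in Theorem 1 is $\mathcal W_{2n}$.

Statement (C4) is false for $r=1$, as $P$ shows. We prove a global substitute with values in $\mathcal W_*$.

A *marked Y-link of type $(v,s)$* is a $v$-component Y-link in a homology sphere, with one special leaf chosen on each of $s$ different components. Let $E(v,s)$ be spanned by the brackets of these Y-links, so that $E(v,0)=\mathcal F^Y_v$. Call a Y-link *standard* if it comes from a connected graph clasper in $S^3$ all of whose leaves, if it has any, are special.

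The next lemma refines the reduction to graphs in [GGP, §4]. The point is that each error term gains a component and loses at most one mark.

**Lemma 3.1.** *Let $G\subset M$ have type $(v,s)$. Modulo $E(v+1,\max(s-1,0))$, the bracket $[M;G]$ is a sum of products $\prod_c[S^3;G_c]$. Here the $G_c$ are standard marked Y-links of types $(v_c,s_c)$, with $\sum v_c=v$ and $\sum s_c=s$.*

*Proof.* Regard each Y-graph as an orientation-preserving embedding of a neighbourhood of a fixed model. This numbers and orients its leaves. Let $\Lambda$ be the linking matrix of the $3v$ framed leaves.

*Step 1: modulo $E(v+1,s)$, the bracket depends only on $\Lambda$ and the marking.*

Take a regular neighbourhood of $G$ and the marked discs, and join its components by 1-handles to form a handlebody $H$ of genus $3v-s$. Given $G'\subset M'$ with the same matrix and marking, form $H'$ likewise. Corresponding marked leaves have equal framings, so there is an orientation-preserving diffeomorphism $(H,G)\to(H',G')$.

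The meridians $\mu_a$ and framing parallels $\lambda_a$ of the unmarked leaves form a basis of $H_1(\partial H)$. The exterior of $H$ is a homology handlebody, and the kernel of the inclusion of its boundary on $H_1$ is spanned by the classes $\lambda_a-\sum_b\Lambda_{ab}\mu_b$. The same holds for $H'$. By (C2), the two exteriors are related by Y-surgeries. By (2), each of these surgeries changes the bracket by an element of $E(v+1,s)$.

*Step 2: cutting the leaves.*

Form a split union $U\subset S^3$ of the following oriented framed links.

- For each pair of leaves $a<b$, take $|\Lambda_{ab}|$ zero-framed Hopf links with the sign of $\Lambda_{ab}$. Assign one component of each to $a$ and the other to $b$.
- For each leaf $a$, take $|\Lambda_{aa}|$ unknots with framing $\operatorname{sign}\Lambda_{aa}$, assigned to $a$.
- For each zero row $a$, take a 0-framed unknot, assigned to $a$.

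Band together the knots assigned to each $a$, respecting orientations, and add nodes and edges. A marked leaf receives a single $\pm1$-framed unknot, and we keep all bands and edges off the interior of its disc. The result is a marked Y-link with matrix $\Lambda$. By Step 1 it may replace $G$.

Cut the bands one at a time using (C3). Each cut takes place near one Y-graph and the band being cut, away from the other components and their marked discs. Its error term replaces that Y-graph by two Y-graphs and keeps all the other marks. So the error lies in $E(v+1,\max(s-1,0))$. The two main terms keep all $s$ marks.

At the end, the leaves in each term are distinct components of $U$. Each row of the linking matrix therefore has at most one nonzero entry, equal to $\pm1$. Such a matrix is also realized by a split union of connected graph claspers: off-diagonal entries give inner edges (half-twisted if the sign requires it), diagonal entries give special leaves, and zero rows give trivial leaves. Apply Step 1 again. Terms with a trivial leaf vanish, and the others are products of the required form. ∎

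**Lemma 3.2.** *For $n\ge1$ we have $\mathcal F^Y_{2n-1}\subseteq\mathcal F^Y_{2n}+\delta\mathcal F^Y_{2n-2}$. Hence $\mathcal W_{2n-1}=\mathcal W_{2n}$.*

*Proof.* This is known from the generators of the graded groups [GGP, AL], and we recall the argument. Apply Lemma 3.1 with $(v,s)=(2n-1,0)$. In each product some $v_c$ is odd. The $3v_c$ leaves of $G_c$ cannot all be paired, so one is special. If $v_c\ge2$, this factor lies in $\mathcal F^Y_{v_c+1}$, by (C4) applied to a spanning tree of the graph. If $v_c=1$, it lies in $\mathbb Z\delta+\mathcal F^Y_2$. ∎

**Proposition 3.3.** $E(v,s)\subseteq\mathcal W_{v+s}$.

*Proof.* First let $G$ be standard of type $(v,s)$. If $v=1$, its bracket lies in $I=\mathcal W_2$, which suffices. If $v\ge2$, break the inner edges outside a spanning tree of its graph. This gives a tree of degree $v$ with at least $s$ special leaves. By (C1) and (C4), the bracket lies in $\mathcal F^Y_{v+s}$ if $s<v$. If $s=v$, it lies in $\mathcal F^Y_{2v-1}$, which is contained in $\mathcal W_{2v}$ by Lemma 3.2.

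For general $G$, use induction on $s$, for all $v$ at once. The case $s=0$ is clear. For $s\ge1$, the products in Lemma 3.1 lie in $\mathcal W_{v+s}$ by multiplicativity. The error lies in $E(v+1,s-1)\subseteq\mathcal W_{v+s}$. ∎

**Corollary 3.4.** *Let $T_1,\dots,T_p$ be disjoint trees in a homology sphere $M$, where $T_i$ has degree $r_i\ge1$ and at least $l_i$ special leaves. Then*
$$[M;T_1,\dots,T_p]\in\mathcal W_{\sum w(r_i,l_i)}.$$

*Proof.* For each $i$ with $r_i\ge2$, use (C4), (C1) and locality to replace $T_i$ by a combination of Y-links with $w(r_i,l_i)$ components. For each $i$ with $r_i=1$ and $l_i\ge1$, mark one special leaf of $T_i$. Every resulting bracket has a type $(v,s)$ with $v+s=\sum w(r_i,l_i)$. ∎

## 4. The counting argument

Fix $k\ge2$ and put $\rho=\frac{k-1}{k+1}$.

Let $O$ be an unlink in a homology sphere $M_0$, bounding disjoint discs $D_i$. A *leg* is a leaf which is a small 0-framed meridian of $O$. It meets $\bigcup D_i$ in one point.

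A *$k$-presentation* of a link $(M,L)$ is a set $\mathcal T$ of disjoint trees in $M_0\smallsetminus O$ whose surgery turns $(M_0,O)$ into $(M,L)$, subject to two conditions. First, apart from the one point on each leg, the trees and the discs of their special leaves miss $\bigcup D_i$. Second, each tree has one of these types:

- **(a)** it has degree $r\ge k-1$, and all its leaves are legs;
- **(b)** it has degree $r$ with $2r\ge k-1$, one leaf is special, and the others are legs;
- **(c)** it is a Y-graph with exactly one leg.

**Lemma 4.1.** *A boundary link has a presentation using only type (c). More generally, let $B$ be a boundary link with disjoint Seifert surfaces $\Sigma_i$. Take trees of types (a) and (b) satisfying the conditions above with $(B,\Sigma_i)$ in place of $(O,D_i)$. Then the link obtained from $B$ by surgery on these trees has a $k$-presentation.*

*Proof.* Write $\Sigma_i$ as a boundary connected sum of a disc $D_i$ with genus one surfaces, where $D_i$ contains the parts of $\Sigma_i$ near the legs. By (C6), adding one genus one summand is realized by a Y-graph near that summand. This Y-graph has one leg on $\partial D_i$ and otherwise misses the discs. ∎

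**Proposition 4.2.** *Let $L\subset M$ be a $\pm1$-framed link with $m$ components and a $k$-presentation. Then $[M;L]\in\mathcal W_{2\lceil\rho m\rceil}$. If only type (c) occurs, then $[M;L]\in\mathcal W_{2m}$.*

*Proof.* Give $O$ the framings of $L$. By (2),
$$[M;L]=\sum_{S\subseteq\mathcal T}(-1)^{|S|}[M_0;O,S].$$
Fix $S$. If some component $O_i$ carries no leg of $S$, then surgery on $O_i$ changes nothing and the bracket is zero. So assume that every component carries a leg.

Call a leg *lonely* if it is the only leg of $S$ on its component. Let $e(T)$ be the number of legs of $T\in S$, and $u(T)$ the number of its lonely legs. Each component carries either a lonely leg or at least two legs, so
$$2m\le\sum_{T\in S}\bigl(e(T)+u(T)\bigr).\tag{3}$$

Suppose $O_i$ carries a lonely leg. Then
$$[M_0;O,S]=[M_0;O\smallsetminus O_i,S]-[(M_0)_{O_i};O\smallsetminus O_i,S].$$
The first term vanishes, because the leg is a trivial leaf there. In the second term, blowing down $O_i$ makes the leg a special leaf. This takes place in a ball around $D_i$ and the leg, which meets the other surgery data only in the edge attached to the leg.

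Do this for all lonely legs, and expand over the remaining components of $O$ using (2). We obtain a signed sum of brackets $[M';S]$ in homology spheres, in which all lonely legs and all originally special leaves are special. By Corollary 3.4, these brackets lie in $\mathcal W_d$ with $d=\sum_{T\in S}w(r,l)$. Here $r$ is the degree of $T$, and $l=u(T)$ for types (a) and (c), while $l=u(T)+1$ for type (b).

For $0\le l\le r+2$ we have
$$w(r,l)\ \ge\ \frac r{r+2}(r+2+l)\ \ge\ \frac r{r+1}(r+l).\tag{4}$$
Indeed, the middle term equals $r+\frac{rl}{r+2}$. This is at most $\min(r+l,2r)$, and it is at most $2r-1$ when $l=r\ge2$. The second inequality is equivalent to $l\le r+2$.

Now compare $w$ with $e+u$ for each type.

- In type (a), $e+u=r+2+l$ and $\frac r{r+2}\ge\rho$.
- In type (b), $e+u=r+l$ and $\frac r{r+1}=\frac{2r}{2r+2}\ge\rho$.
- In type (c), $w=1+u=e+u$.

By (4), $w\ge\rho(e+u)$ in every case. So (3) gives $d\ge2\rho m$, and it gives $d\ge2m$ if only type (c) occurs. By Lemma 3.2 we may round $d$ up to an even integer. ∎

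## 5. Links with vanishing Milnor invariants

We show that every $k$-split link has a $k$-presentation, up to $Y_N$-equivalence for arbitrarily large $N$.

### String links

Let $\mathcal S$ be the monoid of $m$-strand string links in homology cubes with zero linking numbers. With the zero framing, their exteriors are the homology cylinders over a disc with $m$ holes. So $\mathcal S/Y_n$ is a group, by (C7).

Let $V$ be the exterior of the trivial string link $\{p_1,\dots,p_m\}\times[0,1]\subset D^2\times[0,1]$. The group $F=\pi_1V$ is free on the meridians $x_1,\dots,x_m$. Choose disjoint arcs $\alpha_i$ from $p_i$ to $\partial D^2$, and put $\Delta_i=\alpha_i\times[0,1]$.

A string link is a *boundary string link* if it has disjoint oriented surfaces, the $i$-th bounded by the $i$-th strand and the three sides of $\Delta_i$ in the boundary of the cube. These close up to disjoint Seifert surfaces for its closure.

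We recall the standard theory of Milnor invariants [HL, Lev, CST1, CST2]. By Stallings' theorem, the longitudes $\lambda_i$ of $\sigma\in\mathcal S$ are defined in every $F/\gamma_nF$. Let $\mathcal S(r)$ consist of the string links whose longitudes lie in $\gamma_{r+1}$, so that $\mathcal S(1)=\mathcal S$. Every $k$-split link is the closure of an element of $\mathcal S(k-1)$.

Let $\mathsf L=\bigoplus\mathsf L_r$ be the free Lie ring on $X_1,\dots,X_m$. Then
$$\mu_r(\sigma)=\sum_iX_i\otimes\lambda_i\ \in\ \mathsf D_r:=\ker(\mathsf L_1\otimes\mathsf L_{r+1}\to\mathsf L_{r+2})$$
defines a homomorphism on $\mathcal S(r)$ with kernel $\mathcal S(r+1)$. Surgery on a tree of degree $n$ preserves the longitudes of a link or string link modulo $\gamma_{n+1}$. By induction on $r$, it follows that $\mathcal S(r)/Y_n$ is a subgroup of $\mathcal S/Y_n$ for $r\le n$.

Let $t$ be a vertex-oriented unitrivalent tree with $r$ trivalent vertices, whose univalent vertices $v$ have labels $i(v)\in\{1,\dots,m\}$. Put
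$$\eta(t)=\sum_vX_{i(v)}\otimes t_v ,$$
where $t_v$ is the Lie bracket obtained by rooting $t$ at $v$. We use two facts.

**(M1)** Surgery on the trivial string link along a tree of shape $t$, with legs on the strands given by the labels, yields an element of $\mathcal S(r)$ with $\mu_r=\pm\eta(t)$. A half twist in an edge changes the sign. See [Lev, CST2].

**(M2)** The group $\mathsf D_r$ is generated by the elements $\eta(t)$ and, when $r=2j$, the elements $\frac12\eta\langle J,J\rangle$. Here $J$ is a rooted labelled tree with $j$ trivalent vertices, and $\langle J,J\rangle$ consists of two copies of $J$ joined at their roots. See [Lev; CST1, §1.3].

### Approximation by boundary links

**Lemma 5.1.** *For $N\ge1$, every $\sigma\in\mathcal S(2N)$ is $Y_N$-equivalent to a boundary string link.*

*Proof.* The bordism step follows Cochran, Gerges and Orr [CGO]. Put $q=N+1$, and let $X$ be the exterior of $\sigma$, so that $\partial X=\partial V$.

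The group $\pi_1\partial V$ is generated by the bottom meridians and the longitudes, and the longitudes of $\sigma$ lie in $\gamma_{2q-1}$. So the maps from $\pi_1X$ and $\pi_1V$ onto $F/\gamma_{2q-1}F$ agree on $\pi_1\partial V$. They define a map
$$X\cup_\partial(-V)\to K(F/\gamma_{2q-1}F,1).$$
Igusa and Orr [IO] proved that $H_3(F/\gamma_{2q-1}F)\to H_3(F/\gamma_qF)$ is zero. Oriented bordism equals homology in dimension three. Hence there is a connected oriented cobordism from $V$ to $X$, relative to the boundary, over $K(F/\gamma_qF,1)$.

Choose a handle decomposition of this cobordism without 0-handles or 4-handles. Since $\pi_1V$ maps onto $F/\gamma_qF$, the core of each 1-handle closes up through $V$ to a circle with trivial image. Surgery on this circle replaces the 1-handle by a 2-handle, and the map extends over the new cobordism. The same argument from the other end removes the 3-handles. Thus $X=V_C$ for a framed link $C\subset V$. Each component of $C$ lies in $\gamma_qF$, because the map extends over its 2-handle.

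Write the homotopy class of each component as a product of iterated commutators of length $q$. By (C6), there are trees of degree $q-1=N$ in $V\smallsetminus C$ whose surgery turns $(V,C)$ into $(V,C')$, with every component of $C'$ null-homotopic. These trees also lie in $V_C$, so $X'=V_{C'}$ is $Y_N$-equivalent to $X$.

The trace of the surgery on $C'$ has fundamental group $F$. Therefore $\pi_1\partial V\to F$ extends to $\pi_1X'$. Let $f:V\to\bigvee_mS^1$ be the map dual to the discs $\Delta_i\cap V$. Since the target is aspherical, $f|_{\partial V}$ extends over $X'$. Transverse preimages of one point on each circle are disjoint oriented surfaces in $X'$ with the same boundaries as the $\Delta_i\cap V$. So $X'$ is the exterior of a boundary string link. ∎

### Realizing Milnor invariants

A *model* is a string link obtained from the trivial one by surgery on one tree of type (a) or (b), with the $\Delta_i$ in the role of the discs $D_i$. Type (b) is a clasper form of the twisted trees of [CST1].

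**Lemma 5.2.** *For $r\ge k-1$, every element of $\mathsf D_r$ equals $\mu_r(u)$ for a product $u$ of models lying in $\mathcal S(r)$.*

*Proof.* By (M1), models of type (a) realize $\pm\eta(t)$ for every $t$. By (M2), it remains to realize $\pm\frac12\eta\langle J,J\rangle$ when $r=2j$. One sign is enough, since the two values differ by $\eta\langle J,J\rangle$.

Add a strand numbered 0, and label the root of $J$ by 0. Let $\tau$ be the $(m+1)$-strand string link obtained by surgery on a tree of this shape which meets the $\Delta_i$ only in its legs. Close up strand 0 and perform $+1$-surgery on it. In the clasper picture this blows down an unknot and makes the root leaf special. So the resulting $m$-strand string link $u$ is a model of type (b).

The inclusion of exteriors induces a homomorphism $\phi$ of free nilpotent quotients. It satisfies $\phi(x_i)=x_i$ and $\phi(\lambda_i(\tau))=\lambda_i(u)$ for $i\ge1$, and $\phi(x_0\lambda_0(\tau))=1$. By (M1), $\lambda_0(\tau)$ lies in $\gamma_{j+1}$ with class $\pm J$, which does not involve $X_0$. Hence $\phi(x_0)$ lies in $\gamma_{j+1}$, with class $\mp J$.

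Deleting strand 0 makes $\tau$ trivial. So, for $i\ge1$, every nonconstant monomial in the Magnus expansion of $\lambda_i(\tau)$ contains $X_0$. By (M1), these monomials have degree at least $j+1$. The part of degree $j+1$ is $\pm\sum_{i(v)=i}J_v$, which is linear in $X_0$, and the sign does not depend on $i$.

Applying $\phi$ raises the degree of every such monomial by at least $j$. Therefore $u\in\mathcal S(2j)$, and
$$\mu_{2j}(u)=\pm\sum_{v\ne\text{root}}X_{i(v)}\otimes J_v\big|_{X_0=J}=\pm\tfrac12\eta\langle J,J\rangle .\qquad∎$$

**Proposition 5.3.** *For every $N$, a $k$-split link $(M,L)$ is $Y_N$-equivalent, by trees in the link complement, to a link with a $k$-presentation.*

*Proof.* We may assume $2N\ge k-1$. Write $(M,L)$ as the closure of $\sigma\in\mathcal S(k-1)$. For $k-1\le r\le2N$ we construct a factorization
$$\sigma=\sigma_rt_r\quad\text{in }\mathcal S/Y_{2N},$$
where $\sigma_r\in\mathcal S(r)$ and $t_r$ is a product of models.

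Start with $\sigma_{k-1}=\sigma$ and $t_{k-1}=1$. For $r<2N$, use Lemma 5.2 to choose $u$ with $\mu_r(u)=\mu_r(\sigma_r)$. Put $\sigma_{r+1}=\sigma_ru^{-1}$ and $t_{r+1}=ut_r$.

By Lemma 5.1, $\sigma_{2N}$ is $Y_N$-equivalent to a boundary string link $b$. So $\sigma$ is $Y_N$-equivalent to $b\,t_{2N}$. Extend the surfaces of $b$ by the $\Delta_i$ through the factors of $t_{2N}$, and close up. Lemma 4.1 now applies. ∎

## 6. Proof of Theorem 1 and of the inclusion in Theorem 2

Let $L\subset M$ be a $\pm1$-framed $k$-split link with $m$ components. Apply Proposition 5.3 with $N=2m$ to obtain $(M',L')$. Surgeries on corresponding sublinks of $L$ and $L'$ give $Y_{2m}$-equivalent manifolds. So $[M;L]-[M';L']\in\mathcal F^Y_{2m}\subseteq\mathcal W_{2m}$, and Proposition 4.2 gives
$$\mathcal F^{(k)}_m\subseteq\mathcal W_{2\lceil\rho m\rceil}.\tag{5}$$
For $k=2$ this yields $\mathcal F^{as}_{3n-2}\subseteq\mathcal W_{2n}$. Lemma 4.1 and Proposition 4.2 also give $\mathcal F^b_n\subseteq\mathcal W_{2n}$.

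Conversely, $P$ is obtained by $+1$-surgery on the Borromean rings and, after blowing down, on a Whitehead link and on a trefoil. In each case every proper sublink gives $S^3$. Hence
$$\delta\in\mathcal F^{as}_3\cap\mathcal F^{(3)}_2\cap\mathcal F^b_1.\tag{6}$$
By (1), (6) and multiplicativity, $\mathcal W_{2n}\subseteq\mathcal F^b_n\cap\mathcal F^{as}_{3n}$. This proves the equalities in Theorem 1. Together with (5), it proves the inclusion in Theorem 2.

Since $2\delta\in\mathcal F^Y_2$, we have $2^n\mathcal W_{2n}\subseteq\mathcal F^Y_{2n}$. Let $R$ be the Rochlin invariant, and define a ring homomorphism $\chi:\mathcal M\to\mathbb Z$ by $\chi(M)=(-1)^{R(M)}$. For a Y-link $G$, the function $S\mapsto R(M_S)$ on subsets of $G$ is affine, because $R$ vanishes on $\mathcal F^Y_2$. So $\chi([M;G])$ is, up to sign, a product of $|G|$ factors $1\pm1$. Thus $\chi(\mathcal F^Y_{2n})\subseteq2^{2n}\mathbb Z$. But $\chi(2^{n-1}\delta^n)=\pm2^{2n-1}$. The exponent of $\mathcal W_{2n}/\mathcal F^Y_{2n}$ is therefore exactly $2^n$. ∎

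## 7. The Milnor bifiltration

Fix $k$. Write $\mathcal F_m=\mathcal F^{(k)}_m$, and let $Q_m$ be the right side of the formula in Theorem 3. Note that
$$\omega(d)=d+\Bigl\lfloor\frac{2d}{k-1}\Bigr\rfloor,\qquad \omega(d)\ge m\iff d\ge\lceil\rho m\rceil .$$

We need one more standard fact [GGP, §4]. A connected trivalent graph $\Gamma$ with $2d$ vertices, embedded in $S^3$ as a clasper without leaves, defines a class $[\Gamma]\in\mathcal F^Y_{2d}/\mathcal F^Y_{2d+1}$. Up to sign, this class depends only on the abstract graph. With the usual signs, these classes satisfy the IHX relation.

**Lemma 7.1.** *For $d\ge1$, $\ \mathcal F^Y_{2d}\subseteq\mathcal F_{\omega(d)}+\mathcal F^Y_{2d+2}+I^2$.*

*Proof.* Put $p=\lfloor2d/(k-1)\rfloor$. If $k=2$ or $p=0$, the claim follows from (1). So let $k\ge3$ and $p\ge1$.

By Lemma 3.2, $\mathcal F^Y_{2d+1}\subseteq\mathcal F^Y_{2d+2}+I^2$, so we may work modulo $\mathcal F^Y_{2d+1}+I^2$. By Lemma 3.1 and (C4), $\mathcal F^Y_{2d}$ is then spanned by the classes $[\Gamma]$ of connected trivalent graphs.

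As in [GL, Lemma 3.2], we may assume that $\Gamma$ has a cycle through all its vertices. Indeed, if an embedded cycle misses a vertex, apply IHX to an edge joining the cycle to a vertex outside it. Both resulting graphs are connected and have a longer cycle.

Cut the $d$ edges outside this cycle. Also cut $p$ edges of the cycle, dividing it into $p$ paths with at least $k-1$ vertices each. Take a $+1$-framed unlink $O\subset S^3$ with one component for each of the $d+p=\omega(d)$ cut edges. Realize the $p$ pieces as trees $T_1,\dots,T_p$ of type (a), the two halves of each cut edge ending in legs on the corresponding component. Put
$$z=[S^3;O,T_1,\dots,T_p].$$
Surgery on any subset of the trees leaves $O$ $k$-split. So $z\in\mathcal F_{\omega(d)}$, by (2).

Omitting a component of $O$ creates a trivial leaf, so $z=\pm[S^3_O;T_1,\dots,T_p]$. Blow down $O$ and break the trees into a Y-link. Its linking matrix is that of a clasper of shape $\Gamma$, with additional diagonal entries $-1$ at the former legs.

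Apply the procedure of Lemma 3.1 with $s=0$. One resulting term is $\pm[\Gamma]$. Every other nonzero term has a special leaf. That leaf lies in a connected piece of degree at least $k-1\ge2$, since the inner edges of the $T_i$ are retained. By (C4) these other terms lie in $\mathcal F^Y_{2d+1}$. Hence $z$ represents $\pm[\Gamma]$. ∎

Let $n=\lceil\rho m\rceil$. Apply Lemma 7.1 for $d=n,\dots,m-1$, and use $\mathcal F^Y_{2m}\subseteq\mathcal F^b_m\subseteq\mathcal F_m$. This gives $\mathcal F^Y_{2n}\subseteq\mathcal F_m+I^2$. If $n\ge2$, then $J_n\subseteq\mathcal F^Y_{2n}$. If $n=1$, then $J_1=\mathbb Z\delta+\mathcal F^Y_2$, and $\delta\in\mathcal F_{\omega(1)}\subseteq\mathcal F_m$ by (6). In both cases
$$J_n\subseteq\mathcal F_m+I^2.\tag{7}$$
In the other direction, (C7) gives $\mathcal W_{2n}\subseteq J_n+I^2$. So (5) yields
$$\mathcal F_m\subseteq J_n+I^2.\tag{8}$$

*Proof of Theorem 3.* We use induction on $m$. For $m=1$ both sides equal $I$, by Theorem 1.

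Let $m\ge2$ and $n=\lceil\rho m\rceil$. Write $Q_m=J_n+Q'$, where $Q'$ is the sum of the products with at least two factors. For such a product put $m_i=\min(\omega(d_i),m-1)$. By induction $J_{d_i}\subseteq\mathcal F_{m_i}$, and $\sum m_i\ge m$. Hence
$$Q'\subseteq\mathcal F_m.\tag{9}$$

Let $A$ be the abelian group of homology spheres modulo $Y_{2m}$-equivalence, written multiplicatively. Both $Q_m$ and $\mathcal F_m$ contain $J_m$, so we may work in $\mathcal M/J_m=\mathbb Z[A]$. Define a group homomorphism
$$\psi:\mathcal M\to A,\qquad \psi\Bigl(\sum a_iM_i\Bigr)=\prod M_i^{a_i}.$$
It kills $I^2$. Put $A_d=\psi(J_d)$. Since $J_d$ is an ideal spanned by differences of manifolds, its image in $\mathbb Z[A]$ is the ideal generated by the elements $a-1$ with $a\in A_d$. By (7) and (8),
$$\psi(\mathcal F_j)=A_{\lceil\rho j\rceil}\quad\text{for all }j\ge1.\tag{10}$$

Let $[M;L]$ be a generator of $\mathcal F_m$. For each nonempty sublink $U\subseteq L$ put
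$$c_U=\psi\bigl((-1)^{|U|}[M;U]\bigr)\in A.$$
Möbius inversion in $A$ gives $M_S=M\prod_{\emptyset\ne U\subseteq S}c_U$ for $S\subseteq L$. Write each $c_U$ as $1+(c_U-1)$, expand, and take the alternating sum over $S$. We obtain
$$(-1)^{|L|}[M;L]=M\sum_{\mathcal U}\ \prod_{U\in\mathcal U}(c_U-1)\quad\text{in }\mathbb Z[A],$$
where $\mathcal U$ runs over the sets of nonempty sublinks whose union is $L$.

Sublinks of $L$ are $k$-split. So by (10), $c_U-1$ lies in the image of $J_d$ for $d=\lceil\rho|U|\rceil$, and $\omega(d)\ge|U|$. Since $\sum_{U\in\mathcal U}|U|\ge m$, every term lies in the image of $Q_m$. This proves $\mathcal F_m\subseteq Q_m$.

Moreover, every term except $M(c_L-1)$ lies in the image of $Q'$. Since $M$ is a unit of $\mathbb Z[A]$, (9) shows that $c_L-1$ lies in the image of $\mathcal F_m$. The elements $a\in A$ for which $a-1$ lies in this ideal form a subgroup. This subgroup contains all the $c_L$, and they generate $\psi(\mathcal F_m)=A_n$. Therefore $J_n\subseteq\mathcal F_m$. With (9), this gives $Q_m\subseteq\mathcal F_m$. ∎

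*Optimality in Theorem 2.* By Theorem 3, $J_n\subseteq\mathcal F^{(k)}_m$. By the universality of the LMO invariant [Le; Ha, §8.4], the class $[\Gamma]$ is nonzero over ℚ whenever $\Gamma$ is nonzero over ℚ modulo AS and IHX. The necklace of $n$ bigons is such a connected graph with $2n$ vertices, because its $\mathfrak{sl}_2$ weight is nonzero. Its bracket lies in $J_n$. Hence $J_n\otimes\mathbb Q$ is not contained in $\mathcal F^Y_{2n+2}\otimes\mathbb Q=\mathcal F^{as}_{3n+1}\otimes\mathbb Q$. ∎

*Proof of Corollary 4.* We have $\omega(d)=3d$ for $k=2$ and $\omega(d)=2d$ for $k=3$. So by Theorem 3, the groups $\mathcal F^{as}_{3n}$, $\mathcal F^{(3)}_{2n}$ and $\mathcal F^{(3)}_{2n-1}$ all equal $\sum_{d_1+\dots+d_p\ge n}J_{d_1}\cdots J_{d_p}$.

For $k\ge2m$, Theorems 1 and 2 give $\mathcal F^b_m\subseteq\mathcal F^{(k)}_m\subseteq\mathcal F^{as}_{3m}=\mathcal F^b_m$.

Finally let $4\le k<2m$, so that $\omega(1)=1$. Let $\lambda$ be the Casson invariant, which is additive and invariant under $Y_3$-equivalence. The surjective ring homomorphism $\mathcal M\to\mathbb Z[t^{\pm1}]$ given by $M\mapsto t^{\lambda(M)}$ kills $J_d$ for $d\ge2$. By Theorem 3, it maps $\mathcal F^{(k)}_m$ onto the ideal $(t-1)^m$, and $\mathcal F^{as}_{3n}$ onto $(t-1)^n$. So these two groups can agree, even over ℚ, only if $n=m$. But $\lceil\rho m\rceil<m$, so the optimality in Theorem 2 excludes this. ∎
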